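\documentclass[11pt]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\bX}{{\partial X}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tn}{\tilde{\nabla}_{\partial_\theta}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\ind}{\operatorname{index}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title[The index formula on fibered cusp ends]{A short proof of the index
formula on manifolds with fibered cusp ends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider first-order elliptic operators, not necessarily of Dirac type, on
a compact manifold $X$ whose boundary fibers over $S^1$, with the metric
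$\frac{dx^2}{x^4}+\frac{d\theta^2}{x^2}+g^F$ near $\bX$. We give a short proof
of the formula of Lauter and Moroianu
$$\ind(A)=\int_X\alpha(A)-\frac12\lim_{x\to0}\eta(\delta_x),$$
where $\alpha(A)$ is the local index density and $\delta_x$ is the boundary
operator. We deduce it from the Atiyah-Patodi-Singer theorem by means of an
integration by parts, an excision and a reflection. No fibered cusp calculus
and no adiabatic limit theorem is needed, and the existence of the limit comes
out of the proof. We also find that $\alpha(A)$ is smooth up to the boundary,
which settles a question of Lauter and Moroianu.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $X$ be a compact manifold with boundary, and suppose that $\bX$ fibers over
a closed manifold $Y$. Mazzeo and Melrose \cite{MM} attached to this structure
the calculus of fibered cusp operators, characterized its Fredholm elements and
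asked for their index. Lauter and Moroianu expressed the index through
regularized traces on that calculus \cite{LM0}. In \cite{LM} they made the
answer explicit for a class of first-order differential operators when $Y=S^1$.
Our purpose is to give a short proof of this explicit formula, the main theorem
of \cite{LM}.

We first fix the data. Let $\varphi:\bX\to S^1$ be a fiber bundle with a
connection and a family $g^F$ of metrics on its fibers. We write
$\partial_\theta$ for the horizontal lift of the unit vector field of $S^1$.
The interior $X^\circ$ carries a metric $g^X$ which on a collar
$\bX\times[0,1]_x$ is given by
\begin{equation}\label{metric}
g^X=\frac{dx^2}{x^4}+\frac{d\theta^2}{x^2}+g^F.
\end{equation}
Let $\cE,\cF\to X$ be Hermitian bundles, pulled back from $\bX$ over the
collar, and let $\sigma:\cE_{|\bX}\to\cF_{|\bX}$ be a unitary isomorphism.
Assume that $\cE_{|\bX}=E^+\oplus E^-$, where $E^\pm$ are Hermitian bundles
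with Hermitian connections $\nabla$, and put
$\tn:=\nabla_{\partial_\theta}+\frac14\Tr(\cL_{\partial_\theta}g^F)$, with $\cL$
the Lie derivative. A smooth family $D$ of first-order elliptic differential
operators on the fibers, acting from $E^+$ to $E^-$, then defines the boundary
operators
$$\delta_x:=\begin{bmatrix}-ix\tn&D^*\\ D&ix\tn\end{bmatrix},\qquad x>0.$$

The \emph{index density} $\alpha(A)$ of an elliptic operator $A$ is the constant
term in the small-time expansion of the pointwise supertrace of its heat kernel.
It is given by a local formula, recalled in Section \ref{review}.

\begin{theorem}[{cf.\ \cite[Theorem 2]{LM}}]\label{main}
Let $A:C^\infty(X,\cE)\to C^\infty(X,\cF)$ be a first-order differential
operator, elliptic in $X^\circ$, which on the collar equals
\begin{equation}\label{form}
A=\sigma\Big(x^2\partial_x-\frac x2+\delta_x\Big).
\end{equation}
Assume that $D$ is invertible on every fiber. Then $A$ is Fredholm as an
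unbounded operator from $L^2(X,\cE,g^X)$ to $L^2(X,\cF,g^X)$, the density
$\alpha(A)$ extends smoothly to $X$, the eta invariant $\eta(\delta_x)$ has a
limit as $x\to0$, and
\begin{equation}\label{formula}
\ind(A)=\int_X\alpha(A)-\frac12\lim_{x\to0}\eta(\delta_x).
\end{equation}
\end{theorem}

This is slightly more than is proved in \cite{LM}. There the first term,
denoted $\overline{AS}(A)$, is the improper integral
$\lim_{\varepsilon\to0}\int_{x\geq\varepsilon}\alpha(A)$ of a density that may
grow like $1/x$, and the smoothness of $\alpha(A)$ is raised as an open question
at the end of the paper.

\begin{corollary}[\cite{LM}]\label{dirac}
If the operator $A$ in Theorem {\rm\ref{main}} is the chiral spin Dirac operator
of $g^X$ twisted by a Hermitian bundle $T$ with connection, then
$$\ind(A)=\int_X\hat A(X)\ch(T)-\frac12\lim_{x\to0}\eta(\delta_x).$$
\end{corollary}

Indeed, the local index theorem \cite{BGV} identifies $\alpha(A)$ with the
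top-degree part of $\hat A(X)\ch(T)$.

The proof in \cite{LM} constructs complex powers in the fibered cusp calculus,
computes the boundary term with a star product, and finds the holonomy of the
determinant line bundle of $D$. That holonomy is then converted into
$\lim\eta(\delta_x)$ by a theorem of Moroianu \cite{Mo1}, which extends the work
of Bismut and Freed \cite{BF} and rests on a second, adiabatic, calculus. For
Dirac operators the formula is known over an arbitrary base $Y$, a case we do
not treat. An example was computed by Nye and Singer \cite{NS}, and Moroianu
\cite{Mo2} reduced the problem to Vaillant's index theorem \cite{Va}.

The closest earlier work is that of Leichtnam, Mazzeo and Piazza \cite{LMP},
also for Dirac operators over an arbitrary base. We follow their outline: make
the end cylindrical, apply the Atiyah-Patodi-Singer theorem, and pass to the
limit. They keep the index fixed along a chain of metrics by using the adiabatic
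parametrices of Melrose and Rochon \cite{MR}. They control the interior term by
computing the curvature, and the boundary term by the theorem of Bismut and
Cheeger \cite{BC}. In our proof the first step is a single excision. The second
is a symmetry argument, valid for operators whose index density is not a
characteristic form. The third disappears, because the first two force
$\eta(\delta_x)$ to converge. Apart from basic elliptic theory, we use only the
two classical results stated in Section \ref{review}.

In Section \ref{end} we prove that $A$ is Fredholm and that its end can be
changed without changing the index. Section \ref{density} contains the estimate
of the index density, which is the main new point. Theorem \ref{main} follows in
Section \ref{proof}.

\section{Review of heat coefficients and eta invariants}\label{review}

\subsection{The index density}
Let $L$ be a second-order differential operator on a vector bundle over an
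$n$-manifold. Assume that the spectrum of its principal symbol $\ell(\xi)$ lies
in the open right half-plane for $\xi\neq0$. On a closed manifold, let $a(L)$ be
the coefficient of $t^0$ in the expansion, as $t\searrow0$, of the pointwise
trace of the kernel of $e^{-tL}$. This is a density, and Seeley's formula
\cite{Se} (see also \cite[Section 1.7]{Gi}) gives it in local coordinates $y$
and a local frame as
$$a(L)=H(j_yL)\,|dy|,\qquad
H=\frac{i}{(2\pi)^{n+1}}\int_{\R^n}\oint e^{-\lambda}
\tr q_n(\xi,\lambda)\,d\lambda\,d\xi .$$
Here $j_yL$ is the $n$-jet at $y$ of the coefficients of $L$, and the contour
surrounds the spectrum of $\ell(\xi)$. The resolvent symbol $q_n$ is a universal
non-commutative polynomial in $\xi$, $(\ell(\xi)-\lambda)^{-1}$ and $j_yL$.

The formula defines $a(L)$ on any manifold, independently of the coordinates and
of the frame. In particular $a(L)$ is unchanged when $L$ is conjugated by a
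bundle isomorphism. Besides this invariance, we need only that \emph{$H$ is a
smooth function of the jet}, on the open set of jets satisfying the condition on
$\ell$. This holds because the contour integral and its derivatives with respect
to the jet have Gaussian decay in $\xi$, locally uniformly in the jet.

The index density of a first-order elliptic operator $A$ is
$$\alpha(A):=a(A^*A)-a(AA^*).$$

\subsection{Cylindrical ends}
For an invertible self-adjoint elliptic differential operator $\delta$ on a
closed manifold, $\eta(\delta)$ is the value at $s=0$ of the meromorphic
continuation of $\sum\operatorname{sign}(\lambda)|\lambda|^{-s}$, summed over
the eigenvalues. The following result is \cite[Theorem 3.10]{APS} combined with
\cite[Proposition 3.11 and Corollary 3.14]{APS}; the inward coordinate used
there is $-r$.

\begin{theorem}[Atiyah-Patodi-Singer]\label{aps}
Let $K$ be a compact manifold with boundary, extended by the cylinder
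$[R,\infty)_r\times\partial K$, and let $Q$ be a first-order elliptic
differential operator between Hermitian bundles on the extended manifold.
Suppose that on a neighborhood of the cylinder the bundles, their metrics and
the measure are of product type, and that $Q=\sigma(-\partial_r+\delta)$. Here
$\sigma$ is unitary, $\delta$ is self-adjoint, elliptic and invertible, and both
are independent of $r$. Then $\eta(\delta)$ is finite and
$$\dim\ker_{L^2}Q-\dim\ker_{L^2}Q^*=\int_K\alpha(Q)-\frac{\eta(\delta)}2 .$$
\end{theorem}

\section{Changing the end}\label{end}

\subsection{The operator on the end}
On $\bX$ we use the measure $d\theta\,dg^F$ and write
$$\delta_x=x\gamma P+\cD,\qquad P:=-i\tn,\quad
\gamma:=\begin{bmatrix}1&0\\0&-1\end{bmatrix},\quad
\cD:=\begin{bmatrix}0&D^*\\D&0\end{bmatrix}.$$
The divergence of $\partial_\theta$ is $\frac12\Tr(\cL_{\partial_\theta}g^F)$,
so $P$ is symmetric. Since $\gamma$ commutes with $P$ and anticommutes with
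$\cD$,
\begin{equation}\label{square}
\delta_x^2=x^2P^2+\cD^2+x\gamma[P,\cD].
\end{equation}

Take local coordinates $z$ and local frames of $E^\pm$ on one fiber. Extend the
coordinates by the flow of $\partial_\theta$, and the frames by solving the
ordinary differential equation $\tn e=0$. In such an \emph{adapted chart}
$P=-i\partial_\theta$, and $\cD=\cD(\theta)$ is a family of differential
operators in $z$. Thus $[P,\cD]=-i\dot\cD$, the dot denoting the derivative in
$\theta$, is a family of operators of order at most $1$ along the fibers.

Set $r:=1/x$, and identify $\cF$ with $\cE$ over the collar by $\sigma$. There
$A=-\partial_r-\frac1{2r}+\delta_{1/r}$, and the volume is
$r\,dr\,d\theta\,dg^F$. Choose a smooth function $w>0$ on $X^\circ$ equal to $r$
on the collar. Replace $A$ by $w^{1/2}Aw^{-1/2}$ and divide the measure by $w$.
This unitary conjugation affects neither the Fredholm property, nor the index,
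nor $\alpha(A)$. From now on, therefore,
$$A=-\partial_r+\delta_{1/r}\quad\text{for $r\geq1$, with the measure }
dr\,d\theta\,dg^F.$$

More generally, for a smooth function $\rho(r)>0$ we put
$$B_\rho:=-\partial_r+\delta_{f(r)},\qquad f:=1/\rho,$$
on $Z:=\R_r\times\bX$, with the same measure. One may think of $\rho$ as the
radius of the base circle. The operators $L_+:=B_\rho^*B_\rho$ and
$L_-:=B_\rho B_\rho^*$ are
\begin{equation}\label{lpm}
L_\pm=-\partial_r^2+\delta_f^2\pm f'\gamma P .
\end{equation}

Each first-order operator $Q$ considered in this section is elliptic and
satisfies $[Q,\chi]=\mp\chi'$ for functions $\chi(r)$ on the ends. Cutting off
with $\chi(r/k)$, $k\to\infty$, and using local elliptic regularity, we see that
$C_c^\infty$ is dense in $\{s\in L^2:Qs\in L^2\}$ for the graph norm. We always
take this space as the domain of $Q$. The Hilbert space adjoint is then the
formal adjoint, and it suffices to prove estimates on $C_c^\infty$.

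\subsection{Invertibility}
The next lemma is a variant of the usual adiabatic estimate, see \cite{BC}.

\begin{lemma}\label{invertible}
There exists $r_0\geq1$ such that $\delta_x$ is invertible for $0<x\leq1/r_0$,
and $B_\rho$ has a bounded inverse on $L^2(Z)$ for every smooth
$\rho:\R\to[r_0,\infty)$ with $|\rho'|\leq1$.
\end{lemma}

\begin{proof}
The operators $\cD(\theta)$ are elliptic and invertible, and $S^1$ is compact.
Hence there is $C\geq1$ such that $\|s\|+\|[P,\cD]s\|\leq C\|\cD s\|$ for all
smooth sections $s$ over $\bX$. Put $r_0:=4C^2$. For $0<x\leq1/r_0$,
\eqref{square} gives
\begin{equation}\label{lower}
\|\delta_xs\|^2\geq\|xPs\|^2+\tfrac34\|\cD s\|^2 .
\end{equation}
So the self-adjoint elliptic operator $\delta_x$ is invertible.

Now let $s$ be a compactly supported smooth section over $Z$. The hypothesis
$|\rho'|\leq1$ means that $|f'|\leq f^2$, and $f\leq1/r_0$ implies
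$\|fs\|\leq\|\cD s\|$. Therefore
$$|(f'\gamma Ps,s)|\leq\|fPs\|\,\|fs\|\leq\|fPs\|^2+\tfrac14\|\cD s\|^2 .$$
Together with \eqref{lpm} and \eqref{lower} this yields
$(L_\pm s,s)\geq\frac12\|\cD s\|^2\geq\|s\|^2/(2C^2)$. Thus both $B_\rho$ and
$B_\rho^*$ are bounded below.
\end{proof}

\subsection{Excision}
Fix a smooth function $\rho_\infty:\R\to[r_0,\infty)$ with
$0\leq\rho_\infty'\leq1$ and $\rho_\infty(r)=r$ for $r\geq r_0+1$. We call a
function $\rho$ as in Lemma \ref{invertible} \emph{admissible} if
$\rho=\rho_\infty$ for $r\leq r_0+4$. For such $\rho$, let $A_\rho$ be the
operator on $X^\circ$ which equals $B_\rho$ where $r\geq r_0+1$ and equals $A$
elsewhere. In particular $A_{\rho_\infty}=A$.

The following is a case of the relative index theorem of Gromov and Lawson
\cite{GL}. The Fredholm criterion in the proof is the standard one \cite{An},
and the rotation $U$ is due to Bunke \cite{Bu}; see \cite{Fr} for a general
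version.

\begin{lemma}\label{excision}
For every admissible $\rho$, the operator $A_\rho$ is Fredholm and
$\ind(A_\rho)=\ind(A)$.
\end{lemma}

\begin{proof}
Choose smooth real functions $\chi_1,\chi_2$ of $r$ with $\chi_1^2+\chi_2^2=1$,
such that $\chi_1=1$ for $r\leq r_0+2$ and $\chi_2=1$ for $r\geq r_0+3$. We view
them as functions both on $Z$ and on $X^\circ$, with $\chi_1=1$ outside the
collar. The support of $\chi_2$ lies in the region $\{r>r_0+1\}$ common to
$X^\circ$ and $Z$, so multiplication by $\chi_2$ carries sections from either
manifold to the other.

Let $K:=X^\circ\setminus\{r>r_0+3\}$, a compact set. We have
$B_\rho\chi_2s=\chi_2A_\rho s-\chi_2's$, so Lemma \ref{invertible} gives
$$\|s\|\leq\|\chi_1s\|+\|\chi_2s\|\leq C'\big(\|A_\rho s\|+\|s\|_{L^2(K)}\big).$$
By elliptic regularity and Rellich's lemma, restriction to $K$ is compact on the
domain of $A_\rho$. Hence $A_\rho$ has closed range and finite-dimensional
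kernel. The same argument applies to $A_\rho^*$, so $A_\rho$ is Fredholm.

On $L^2(X^\circ)\oplus L^2(Z)$ consider the unitary operator
$$U:=\begin{bmatrix}\chi_1&-\chi_2\\ \chi_2&\chi_1\end{bmatrix}.$$
It maps the compactly supported smooth sections onto themselves. Near the
support of $\chi_1$ we have $A_\rho=A$ and $B_{\rho_\infty}=B_\rho$. Near the
support of $\chi_2$ we have $A_\rho=B_\rho$ and $B_{\rho_\infty}=A$.
Consequently
$$(A_\rho\oplus B_{\rho_\infty})\,U=U\,(A\oplus B_\rho)-U',$$
where $U'$ is obtained from $U$ by replacing $\chi_j$ with $\chi_j'$. Since $U'$
is of order $0$ and has compact support, it is bounded on $L^2$ and compact on
the domain of $A\oplus B_\rho$. The two direct sums therefore have the same
index, and their second summands are invertible.
\end{proof}

\section{The index density near the boundary}\label{density}

Where $\rho$ is large and varies slowly, each of the densities $a(L_\pm)$ is a
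priori only $O(\rho)\,dr\,d\theta\,dg^F$. We show that their difference is
smaller by three powers of $\rho$. Parity is also used in \cite{LM}, to cancel
some terms of this difference. Here we first change the frame, as one does for
spinors in passing from polar to Cartesian coordinates. After that, a single
reflection suffices.

\begin{proposition}\label{small}
Given constants $C_1,C_2,\ldots$, there exist $h_0,C>0$ with the following
property. Suppose that at a point $r_1$ the function $\rho$ satisfies
$$h:=\frac1{\rho(r_1)}\leq h_0,\qquad
|\rho^{(j)}(r_1)|\leq C_jh^{j-1}\quad(j\geq1).$$
Then $|\alpha(B_\rho)|\leq Ch^2\,dr\,d\theta\,dg^F$ at all points of
$\{r_1\}\times\bX$.
\end{proposition}

\begin{proof}
Cover $\bX$ by finitely many compact subsets of adapted charts, and let
$p=(r_1,\theta_1,z_1)$ lie over one of them. Introduce the coordinates
$$u:=r-r_1,\qquad v:=(\theta-\theta_1)/h,$$
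and write $f(r_1+u)=h\,b(u)$. Since $1/b(u)=h\rho(r_1+u)$, the hypothesis gives
\begin{equation}\label{bjets}
b(0)=1,\qquad b^{(j)}(0)=O(h^j).
\end{equation}
We say that an operator is $O(h^k)$ if the $n$-jet of its coefficients at $p$ in
the coordinates $(u,v,z)$ is $O(h^k)$, where $n=\dim X$. We write $H(L)$ for
$H(j_pL)$. All constants below depend only on the $C_j$ and on the data on
$\bX$.

Since $fP=-ib\,\partial_v$ and $f'P=-ib'\partial_v$, formulas \eqref{square} and
\eqref{lpm} become
$$L_\pm=-\partial_u^2-b^2\partial_v^2+\cD^2+W\mp ib'\gamma\partial_v,\qquad
W:=-ihb\,\gamma\dot\cD,$$
where $\cD$ and $\dot\cD$ are evaluated at $\theta_1+hv$.

Put $\kappa:=b'(0)=O(h)$ and conjugate $L_\pm$ by $e^{\pm i\kappa v\gamma/2}$.
This does not change $a(L_\pm)$. It fixes $\partial_u$ and $\cD^2$, and replaces
$\partial_v$ by $\partial_v\mp i\kappa\gamma/2$. As $W$ anticommutes with
$\gamma$, it replaces $W$ by $(\cos(\kappa v)\pm i\gamma\sin(\kappa v))W$. Hence
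$$e^{\pm i\kappa v\gamma/2}\,L_\pm\,e^{\mp i\kappa v\gamma/2}=M\pm V,$$
where
\begin{align*}
M&:=-\partial_u^2-b^2\partial_v^2+\cD^2+\cos(\kappa v)W
+\tfrac14\kappa^2b^2-\tfrac12\kappa b',\\
V&:=i(\kappa b^2-b')\gamma\partial_v+hb\sin(\kappa v)\,\dot\cD(\theta_1+hv).
\end{align*}
It follows that at $p$
\begin{equation}\label{G}
\alpha(B_\rho)=G\,du\,dv\,dz,\qquad G:=H(M+V)-H(M-V).
\end{equation}

Let $L_0:=-\partial_u^2-\partial_v^2+\cD(\theta_1)^2$, and let $V_0$ be obtained
from $V$ by replacing $\dot\cD(\theta_1+hv)$ with $\dot\cD(\theta_1)$. The
function $\kappa b^2-b'$ vanishes at $u=0$, and by \eqref{bjets} its $j$-th
derivative there is $O(h^{j+1})$. Therefore
$$M=L_0+O(h),\qquad V_0=O(h^2),\qquad V=V_0+O(h^3).$$
The jets of the operators $L_0$ lie in a compact subset of the domain of the
smooth function $H$. So for small $h$
$$G=\int_{-1}^1dH_{M+tV}(V)\,dt=2\,dH_{L_0}(V_0)+O(h^3).$$

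The reflection $v\mapsto-v$ fixes $p$ and $L_0$, and it sends $V_0$ to $-V_0$.
Thus $H(L_0+tV_0)$ is an even function of $t$, and $dH_{L_0}(V_0)=0$. We
conclude that
\begin{equation}\label{cube}
G=O(h^3).
\end{equation}
Since $du\,dv=h^{-1}dr\,d\theta$, the proposition follows.
\end{proof}

\begin{corollary}\label{smooth}
The density $\alpha(A)$ extends smoothly to $X$.
\end{corollary}

\begin{proof}
In the preceding proof take $\rho(r)=r$ for large $r$. Then $h$ is the value of
$x$ at $p$, $b(u)=(1+hu)^{-1}$ and $\kappa=-h$. The jets of $M\pm V$ are smooth
functions of $(h,\theta_1,z_1)$ down to $h=0$, where they equal the jet of
$L_0$. Hence $G$ is a smooth function of $(x,\theta,z)$ down to $x=0$. By
\eqref{G} we have $\alpha(A)=x^{-3}G\,dx\,d\theta\,dz$, and $x^{-3}G$ is smooth
by \eqref{cube}.
\end{proof}

\section{The index formula}\label{proof}

\begin{proof}[Proof of Theorem \ref{main}]
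The operator $A=A_{\rho_\infty}$ is Fredholm by Lemma \ref{excision}, and
$\alpha(A)$ is smooth on $X$ by Corollary \ref{smooth}.

Fix a smooth function $\beta:\R\to\R$ with $0\leq\beta'\leq1$, such that
$\beta(t)=t$ for $t\leq\frac12$ and $\beta(t)=1$ for $t\geq2$. For
$R\geq2(r_0+4)$ the function
$$\rho_R:=R\,\beta(\rho_\infty/R)$$
is admissible. The operator $A_{\rho_R}$ coincides with $A$ outside $\{r>R/2\}$.
On $\{r\geq2R\}$ it equals $-\partial_r+\delta_{1/R}$, and $\delta_{1/R}$ is
invertible by Lemma \ref{invertible}. We apply Theorem \ref{aps} to
$A_{\rho_R}$, whose index density vanishes on $\{r\geq2R\}$ because $L_+=L_-$
there. By Lemma \ref{excision},
\begin{equation}\label{exact}
\ind(A)=\int_{X\setminus\{x<2/R\}}\alpha(A)
+\int_{[R/2,2R]\times\bX}\alpha(B_{\rho_R})-\frac{\eta(\delta_{1/R})}2 .
\end{equation}

The first integral is $\int_X\alpha(A)+O(1/R)$, since $\alpha(A)$ is smooth on
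$X$. On the interval $[R/2,2R]$ we have $R/2\leq\rho_R\leq R$, and for $j\geq1$
$$|\rho_R^{(j)}|\leq R^{1-j}\sup|\beta^{(j)}|
\leq\rho_R^{1-j}\sup|\beta^{(j)}|.$$
So for large $R$, Proposition \ref{small} shows that the second integral is
$O(R\cdot R^{-2})=O(1/R)$. With $x=1/R$, identity \eqref{exact} now reads
$$\frac{\eta(\delta_x)}2=\int_X\alpha(A)-\ind(A)+O(x).$$
This proves both the existence of the adiabatic limit and formula
\eqref{formula}.
\end{proof}

\end{document}
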